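\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dr}{\operatorname{dr}}
\newcommand{\nd}{\dim_{\mathrm{nuc}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{restated}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Optimal approximations for extensions]{Optimal nuclear dimension approximations for extensions of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharpening the theorem of Gardner and Tikuisis on extensions of $C(X)$ by the compact operators, we determine exactly which norm bounds can be imposed on the order zero maps in nuclear dimension approximations of such an extension, and on their sum. With $n+1>\dim X$ colours, the best bound for the sum is $1$ if the extension is quasidiagonal and $1+\frac1{n+1}$ otherwise. We prove sharp bounds for all extensions of C*-algebras of finite decomposition rank, and show that for any separable unital C*-algebra, a bound below $1+\frac1{n+1}$ forces decomposition rank at most $n$.
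\end{abstract}

\maketitle

The nuclear dimension of Winter and Zacharias (\cite{WZ}) and the decomposition rank of Kirchberg and Winter (\cite{KW}) both count the order zero maps, or colours, needed in completely positive approximations of a C*-algebra. The two definitions differ in a single constant. When $n+1$ colours are used, their sum must have norm at most $1$ for decomposition rank, and may have norm up to $n+1$ for nuclear dimension. If the number of colours is left unbounded, then the constant $1$ is available for every nuclear C*-algebra, by a theorem of Hirshberg, Kirchberg, and White (\cite{HKW}).

Extensions give the basic examples in which the constant matters. The Toeplitz algebra $\T$ has infinite decomposition rank, while Brake and Winter showed that its nuclear dimension is one (\cite{BW}). Gardner and Tikuisis then proved that $\nd E=\dim X$ for every extension $E$ of $C(X)$ by the compact operators $\K$ (\cite{GT}). Their construction bounds the sum of the colours by $2$.

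Here we find the exact trade-off between the number of colours, their individual norms, and the norm of their sum. For $\alpha=(\alpha_0,\dots,\alpha_n)\in(0,1]^{n+1}$ and $\beta\geq1$, we say that $A$ has \emph{$(\alpha,\beta)$-approximations} if it has nuclear dimension approximations in which the $i$th order zero map has norm at most $\alpha_i$ and the sum has norm at most $\beta$ (Definition \ref{def:approx}). Let $\beta_n(A)$ be the least $\beta$ that is possible for $\alpha=\one:=(1,\dots,1)$, or $\infty$ if there is none. Thus
\[
\nd A\leq n\iff\beta_n(A)<\infty,\qquad \dr A\leq n\iff\beta_n(A)=1.
\]
Call an $(n+1)$-tuple of nonnegative numbers \emph{$d$-admissible} if $d\leq n$ and any $n+1-d$ of its entries add up to at least $1$. Write $\alpha\wedge\delta$ for the tuple with entries $\min\{\alpha_i,\delta\}$.

\begin{maintheorem}\label{thm:A}
Let $X$ be a nonempty compact metrizable space and let
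\[ 0\to\K\to E\to C(X)\to0 \]
be a unital extension. Let $\alpha\in(0,1]^{n+1}$ and $\delta\geq0$. Then $E$ has $(\alpha,1+\delta)$-approximations if and only if
\begin{enumerate}
\item $\alpha$ is $(\dim X)$-admissible, and
\item the extension is quasidiagonal or $\sum_{i=0}^n\min\{\alpha_i,\delta\}\geq1$.
\end{enumerate}
In particular,
\[
\beta_n(E)=\begin{cases}
\infty,& n<\dim X,\\
1,& n\geq\dim X\text{ and the extension is quasidiagonal},\\
1+\frac1{n+1},& \text{otherwise}.
\end{cases}
\]
\end{maintheorem}

The theorem of \cite{GT} is the statement that $\beta_n(E)$ is finite exactly when $n\geq\dim X$. For the Toeplitz algebra with two colours, the optimal constant is $3/2$. Theorem \ref{thm:A} comes from two general results, the first of which provides the approximations.

\begin{maintheorem}\label{thm:B}
Let $0\to I\to E\to B\to0$ be an extension of nonzero separable C*-algebras.
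\begin{enumerate}
\item If $I$ has $(\gamma,\beta)$-approximations, where $\gamma\in(0,1]^{n+1}$, and $\dr B\leq n$, then $\beta_n(E)\leq\beta+\max_i\gamma_i$.
\item If $\alpha$ is $(\dr B)$-admissible and $\alpha\wedge\delta$ is $(\dr I)$-admissible, then $E$ has $(\alpha,1+\delta)$-approximations. In particular,
\[
\beta_n(E)\leq1+\frac1{n+1-\dr I}\qquad\text{for all }n\geq\max\{\dr I,\dr B\}.
\]
\item Suppose that $E$ is unital, $I=C(Y)\otimes\K$ and $B=C(X)$, with $X,Y$ compact metrizable, and that none of the irreducible representations of $E$ given by the points of $Y$ is quasidiagonal. Then the two conditions in \textup{(ii)} are also necessary.
\end{enumerate}
\end{maintheorem}

Part (iii) applies, for example, to $C(Y)\otimes\K+1\otimes\T$. So the bound in (ii) is attained for every value of $\dr I$ and every $n\geq\max\{1,\dr I\}$. The second general result says that the gap between $1$ and $1+\frac1{n+1}$ is not special to extensions.

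\begin{maintheorem}\label{thm:C}
Let $A$ be a nonzero separable unital C*-algebra.
\begin{enumerate}
\item If $\beta_n(A)<1+\frac1{n+1}$, then $\dr A\leq n$.
\item $A$ has $(\alpha,1)$-approximations if and only if $\alpha$ is $(\dr A)$-admissible.
\end{enumerate}
\end{maintheorem}

The Toeplitz algebra shows that the threshold in (i) is optimal for every $n\geq1$. Together, Theorems \ref{thm:B} and \ref{thm:C} compute $\beta_n(E)$ for any separable unital extension with AF ideal and $\dr B\leq n$: it is $1$ if $\dr E\leq n$, and $1+\frac1{n+1}$ otherwise.

From \cite{BW} and \cite{GT} we take the use of idempotent quasicentral approximate units, and the idea of correcting an approximately order zero map into a matrix algebra so that Borel functional calculus applies. In those papers one colour carries the whole ideal. We instead share the ideal among all the colours, and let each colour leave the ideal at a different stage of the approximate unit. The excess over $1$ created by one colour then does not add to that of the others.

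This requires merging every colour of the ideal with a colour of the quotient. Our merging theorem is modelled on the saturated unions of covers used by Bell and Dranishnikov (\cite{BD}). Its only substantial input is Lin's theorem on almost normal matrices (\cite{Lin}), which was also the tool in \cite{BW}. Repeated merging gives a noncommutative version of Ostrand's theorem (\cite{Os}) that a $d$-dimensional space has fine $(n+1)$-coloured covers in which any $d+1$ colours already cover. Describing colours by central sequences follows Robert and Tikuisis (\cite{RT}). A precursor of Theorem \ref{thm:C}(i) is \cite[Lemma 1.9]{BGSW}, which bounds the decomposition rank when the downward maps are approximately multiplicative.

Other work following \cite{GT} concerns the number of colours alone. Essential extensions of $C(X)$ by stable Kirchberg algebras are treated in \cite{ENSW}. For full extensions with stable ideal, Evington, Faurot, and Schafhauser bound $\nd E$ by the larger of $\nd I+1$ and the faithful nuclear dimension of $B$ (\cite[Theorem C]{EFS}). These results address the question of whether $\nd E=\max\{\nd I,\nd B\}$ (\cite[Problem LXXXII]{STW}). Theorem \ref{thm:B}(i) gives this equality when $\dr B=\nd B$, but our construction does not apply to quotients of infinite decomposition rank. We also leave open the value of $\beta_n(E)$ in Theorem \ref{thm:B}(iii) when some of the representations are quasidiagonal.

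Section \ref{sec:Prelim} sets up colours in the sequence algebra. Section \ref{sec:Merging} proves the merging theorem, and Section \ref{sec:Ostrand} the version of Ostrand's theorem. The colours of the ideal are cut off in Section \ref{sec:Quasicentral}. Section \ref{sec:Excess} prepares the lower bounds, and the theorems are proved in Section \ref{sec:Proof}.

\section{Preliminaries}\label{sec:Prelim}

\begin{definition}\label{def:approx}
Let $\alpha\in(0,1]^{n+1}$ and $\beta\geq1$. A C*-algebra $A$ has \emph{$(\alpha,\beta)$-approximations} if for every finite set $\mathcal F\subset A$ and every $\varepsilon>0$ there are finite dimensional C*-algebras $F_0,\dots,F_n$, cpc maps $\psi_i:A\to F_i$ and cpc order zero maps $\phi_i:F_i\to A$ such that
\[
\|\phi_i\|\leq\alpha_i,\qquad\Big\|\sum_i\phi_i(1)\Big\|\leq\beta,\qquad\Big\|\sum_i\phi_i\psi_i(x)-x\Big\|<\varepsilon\quad(x\in\mathcal F).
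\]
\end{definition}

By rescaling, it is enough to meet the norm bounds up to arbitrarily small errors. A representation is \emph{quasidiagonal} if some sequence of finite rank projections converges strongly to $1$ and asymptotically commutes with its range. An extension by $\K$ is quasidiagonal exactly when its canonical representation $E\to M(\K)$ is.

A cpc order zero map $\sigma$ with unital domain has the form $\sigma(1)\pi_\sigma(\cdot)$, where the \emph{supporting $^*$-homomorphism} $\pi_\sigma$ takes values in the bidual of the codomain and commutes with $\sigma(1)$ (\cite{WZ0}). In particular $\sigma(x)\sigma(y)=\sigma(1)\sigma(xy)$, and $g(\sigma):=g(\sigma(1))\pi_\sigma(\cdot)$ is an order zero map into the codomain for $g\in C_0((0,1])_+$. If the domain is finite dimensional, with minimal central projections $z_\nu$, then
\begin{equation}\label{eq:norm}
\|\sigma(x)\|=\max_\nu\|\sigma(z_\nu)\|\,\|xz_\nu\|.
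\end{equation}
We use three further facts about a cpc order zero map $\phi$ on a finite dimensional algebra $F$.
\begin{itemize}
\item It lifts along any quotient map to a cpc order zero map (\cite[Remark 2.4]{KW}).
\item If a positive contraction $h$ nearly commutes with the image of the unit ball, then $h^{1/2}\phi(\cdot)h^{1/2}$ is near a cpc order zero map (\cite[Proposition 1.4]{WZ}).
\item If $p$ is a projection and $\|(1-p)\phi(1)\|$ is small, then $\phi$ is near a cpc order zero map into the corner of $p$, with an estimate independent of $F$ (\cite[Lemma 3.6]{KW}).
\end{itemize}

Next is Arveson's Radon--Nikodym theorem, applied to the identity representation on its essential subspace.

\begin{lemma}[{\cite[Theorem 1.4.2]{Arv}}]\label{lem:RN}
Let $S\subseteq B(\mathcal H)$ be a C*-algebra and let $\Phi:S\to B(\mathcal H)$ be a cp map such that $x\mapsto x-\Phi(x)$ is cp. Then $\Phi(x)=Tx$ for some positive $T\in S'$ with $\|T\|=\|\Phi\|$.
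\end{lemma}

From now on $A$ is a separable unital C*-algebra, and $A_\infty:=\ell^\infty(A)/c_0(A)$. For an ideal $J$ of $A$, we write $J_\infty$ for the kernel of $A_\infty\to(A/J)_\infty$.

\begin{definition}
A \emph{colour} of $A$ is a sequence of finite dimensional C*-algebras $G_m$, cpc maps $\rho_m:A\to G_m$ and cpc order zero maps $\sigma_m:G_m\to A$ with the following property. Setting $G:=\prod G_m/\bigoplus G_m$, the induced maps $\rho:A\to G$ and $\sigma:G\to A_\infty$ satisfy
\[ \sigma\rho(x)=fx\qquad(x\in A) \]
for some $f\in A_\infty\cap A'$. We call $f$ the \emph{weight} and $s:=\sigma(1)$ the \emph{envelope} of the colour, so that $0\leq f\leq s\leq1$. If $s=f$, we call both the colour and its weight \emph{tight}.
\end{definition}

We often use the standard diagonal argument. If finitely many norm conditions or inequalities on weights and envelopes can be met by colours up to any given error, then they can be met exactly. The same applies to countably many norm conditions on a projection in $G$.

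\begin{lemma}\label{lem:basic}
$A$ has $(\alpha,\beta)$-approximations if and only if it has colours with weights $f_0,\dots,f_n$ and envelopes $s_0,\dots,s_n$ such that
\[ \sum_if_i=1,\qquad\|s_i\|\leq\alpha_i,\qquad\sum_is_i\leq\beta. \]
In particular, $\dr A\leq n$ if and only if $1$ is a sum of $n+1$ tight weights.
\end{lemma}

\begin{proof}
A sequence of increasingly good approximations induces maps for which $\sum_i\sigma_i\rho_i$ is the inclusion of $A$ in $A_\infty$. These are colours by Lemma \ref{lem:RN}. The converse is immediate. If $\beta=1$, then $s_i=f_i$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:facts}
Let $(G,\rho,\sigma)$ be a colour with weight $f$.
\begin{enumerate}
\item Without changing the weight or the envelope, we may assume that $\rho$ has order zero.
\item If $w\in G_+$ and $a\in A_\infty$ satisfy $a\sigma(w)=0$, then there is a projection $p\in G$ with $pw=w$ and $a\sigma(p)=0$. This holds for any $\sigma$ induced by a sequence of cpc maps.
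\item If $p\in A$ is a projection and $pAp\to C(Z)$ is a surjective $^*$-homomorphism, then the image of $fp$ in $C(Z)_\infty$ is a tight weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $w:=\rho(x)\rho(y)-\rho(1)\rho(xy)$. Then $\sigma(1)\sigma(w)=f^2xy-f^2xy=0$, so $\sigma(w)=0$. Delete the simple summands of $G_m$ on which $\sigma_m$ has norm less than $\eta_m$. If $\eta_m\to0$ slowly enough, then \eqref{eq:norm} shows that $w$ becomes zero for all $x,y$ in a countable dense set, and hence for all $x,y$.

(ii): Lift $w$ to a positive sequence, and let $p$ be given by its spectral projections for $[\eta,\infty)$. Then $\|(1-p)w\|\leq\eta$. Also $p\leq\eta^{-1}w$, so $a\sigma(p)=0$. Now let $\eta\to0$ and use the diagonal argument.

(iii): Since $(1-p)\sigma(\rho(p))=0$, part (ii) gives a projection $q=(q_m)$ with $\rho(pAp)\subseteq qGq$ and $(1-p)\sigma(q)=0$. Perturb the maps $\sigma_m|_{q_mG_mq_m}$, by amounts tending to zero, to cpc order zero maps into $pAp$. Composing with the quotient map and with a cpc splitting of it (\cite{CE}), we get a colour of $C(Z)$ with the required weight.

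An order zero map into $C(Z)$ vanishes on matrix summands of size greater than one. So we may take each $G_m$ commutative and $t_m:=\rho_m(1)$ invertible. Replacing $\rho_m$ by $t_m^{-1}\rho_m$ and $\sigma_m$ by $\sigma_m(t_m\,\cdot)$ makes the colour tight.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $J$ be an ideal of $A$. Any tight weights $\bar u_0,\dots,\bar u_n$ of $A/J$ lift to tight weights of $A$. If the $\bar u_i$ commute, the lifts can be chosen to commute.
\end{lemma}

\begin{proof}
At stage $m$, compose the downward maps with the quotient map, and lift the order zero maps to $A$. Compress these lifts by $(1-h_m)^{1/2}$, where $h_m$ is far along a quasicentral approximate unit of $J$, and perturb them by at most $1/m$ to cpc order zero maps $\sigma_{i,m}$. Along the approximate unit we have $\|(1-h)a\|\to\|a+J\|$ for all $a\in A$. So $h_m$ can be chosen to make $\|x\sigma_{i,m}(1)-\sigma_{i,m}\rho_{i,m}(x)\|$ and $\|[\sigma_{i,m}(1),\sigma_{j,m}(1)]\|$ as close as we like to the corresponding norms in $A/J$, for the first $m$ terms $x$ of a dense sequence.
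\end{proof}

\section{Merging colours}\label{sec:Merging}

We need Lin's theorem in the following equivalent form.

\begin{theorem}[\cite{Lin}]\label{thm:Lin}
If $R_m$ are finite dimensional C*-algebras, then every normal element of $\prod R_m/\bigoplus R_m$ lifts to a normal element of $\prod R_m$.
\end{theorem}

It allows us to cut a colour along the boundary of a fixed order zero map. For $0<\eta<\frac12$, put $g_\eta(t):=\min\{1,t/\eta\}$.

\begin{lemma}\label{lem:cut}
Let $F$ and $G_m$ be finite dimensional, and set $G:=\prod G_m/\bigoplus G_m$. Let $\phi:F\to A$ and $\rho:A\to G$ be cpc order zero maps, and put $e:=\phi(1)$ and $C:=C^*(1,\phi(F))$. For $0<\eta<\frac12$ there is a projection $q\in G$, commuting with $\rho(C)$, such that
\begin{equation}\label{eq:cut}
q\rho(1-g_\eta(e))=0,\qquad(1-q)\rho((e-2\eta)_+)=0.
\end{equation}
\end{lemma}

\begin{proof}
Lift the order zero map $\rho\phi$ to order zero maps $F\to G_m$. Their supporting $^*$-homomorphisms $\kappa_m:F\to G_m$ induce a $^*$-homomorphism $\kappa:F\to G$ with
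\[ \rho\phi(y)=\rho(e)\kappa(y)=\kappa(y)\rho(e)\qquad(y\in F). \]
The element $\zeta:=\rho(e\exp(\mathrm ie))$ is normal. Since $e$ is central in $C$, multiplying by $\pi_\rho(\exp(\mathrm ie))$ gives
\[ \zeta\kappa(y)=\rho(\exp(\mathrm ie)\phi(y))=\kappa(y)\zeta. \]
Averaging over the unitary group of $F$, we can therefore represent $\zeta$ by a sequence in the algebras $R_m:=\kappa_m(1)G_m\kappa_m(1)\cap\kappa_m(F)'$. By Theorem \ref{thm:Lin}, it is represented by normal elements $\zeta_m\in R_m$.

Functional calculus for the commuting elements $\rho(1)$ and $\pi_\rho(e)$ shows that, for $k\in C([0,1])$,
\begin{equation}\label{eq:calculus}
\rho(e\,k(e))=\tilde k(\zeta),\qquad\text{where }\tilde k(r\exp(\mathrm it)):=rk(t)\quad(r\geq0,\ 0\leq t\leq1).
\end{equation}
Fix $\varepsilon>0$, and let $q$ be given by the spectral projections of the $\zeta_m$ for
\[ \Omega:=\{r\exp(\mathrm it):r\geq\varepsilon,\ 2\eta\leq t\leq2\}. \]
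Then $q$ commutes with $\zeta$ and with $\kappa(F)$.

Choose a continuous function $\chi$ on $\mathbb C$ which is $1$ on $\Omega$ and vanishes on the closed sector $0\leq t\leq\eta$. Then $q=q\chi(\zeta)$ and $\chi(\zeta)\rho(1-g_\eta(e))=0$. This gives the first equation in \eqref{eq:cut}. By \eqref{eq:calculus}, $q$ commutes with $\rho(g_\eta(e))$, and hence with $\rho(1)$. It also commutes with $\rho(e^j\phi(y))=\rho(e^{j+1})\kappa(y)$ for $j\geq0$. Thus it commutes with $\rho(C)$.

Finally take $k(t):=(t-2\eta)_+/t$. The function $\tilde k$ extends continuously to $\mathbb C$ so that $|\tilde k(z)|\leq|z|$ and $\tilde k$ vanishes off the sector $2\eta\leq t\leq2$. Hence $\|(1-q)\rho((e-2\eta)_+)\|\leq\varepsilon$. The diagonal argument removes $\varepsilon$.
\end{proof}

A function $N:\mathbb N\to\mathbb N$ tending to infinity defines a \emph{reindexing} $a=(a_m)\mapsto a':=(a_{N(m)})$. This is a unital endomorphism of $A_\infty$ fixing $A$. We say that something holds for \emph{sufficiently fast} reindexings if it holds whenever $N$ dominates some fixed function. For example, if $b\in A_\infty\cap A'$ and $u\in A_\infty$, then $b'$ commutes with $u$ for sufficiently fast reindexings. Likewise, if $rJ=0$ and $h\in J_\infty$, then $r'h=0$ for sufficiently fast reindexings.

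\begin{theorem}\label{thm:merge}
Let $u$ be a tight weight, and consider a colour with weight $f$ and envelope $s$. Let $b\in A_\infty\cap A'$ satisfy $0\leq b\leq1-f$. For every sufficiently fast reindexing there is a colour with weight $f'+ub'$ whose envelope $\hat s$ satisfies
\begin{equation}\label{eq:merge}
\hat s\leq s'+ub',\qquad\|\hat s\|\leq\max\{\|s\|,\|f'+ub'\|\}.
\end{equation}
In particular, if the given colour is tight, then so is the new one.
\end{theorem}

\begin{proof}
Write the given colour as $(G,\rho,\sigma)$, with $\rho$ of order zero. We first merge it with a single stage of $u$. So fix a finite dimensional $F$, a cpc map $\psi:A\to F$ and a cpc order zero map $\phi:F\to A$. Fix $\eta\in(0,\frac12)$, put $g:=g_\eta$, and let $e,C,q$ be as in Lemma \ref{lem:cut}.

The maps $\sigma(q\rho(\cdot))$ and $\sigma((1-q)\rho(\cdot))$ are cp on $C$, and their sum is multiplication by $f\leq1$. By Lemma \ref{lem:RN}, they are multiplication by
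\[ f_1:=\sigma(q\rho(1))\qquad\text{and}\qquad f_2:=\sigma((1-q)\rho(1)), \]
and these elements commute with $C$. As $\sigma$ has order zero, $f_1f_2=0$. By \eqref{eq:cut}, $f_1g(e)=f_1$ and $(e-2\eta)_+f_2=0$. Therefore
\[ c:=f_1+(e-2\eta)_+b \]
commutes with $C$ and satisfies $cg(e)=c$, $cf_2=0$ and $0\leq c\leq f+eb\leq1$. So $\theta:=c\,g(\phi)(\cdot)$ is a cpc order zero map $F\to A_\infty$ with $\theta(1)=c$.

Lemma \ref{lem:facts}(ii), applied in $(1-q)G(1-q)$, gives a projection $p\leq1-q$ which acts as a unit on $(1-q)\rho(1)$ and satisfies $c\sigma(p)=0$. Then $(1-q)\rho(x)(1-q)=p\rho(x)p$ for all $x\in A$. Lift $p$ to projections $p_m$, and let $H_m\subseteq A$ be the two-sided annihilator of $(\sigma_m(p_m)-\eta)_+$. Since $1-g(\sigma(p))$ acts as a unit on the range of $\theta$, this range lies in $\prod H_m/\bigoplus H_m$. So $\theta$ lifts to cpc order zero maps $\theta_m:F\to H_m$. On $F\oplus p_mG_mp_m$ define
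\[
\hat\sigma_m(y,z):=\theta_m(y)+(\sigma_m-\eta)_+(z),\qquad\text{and put}\quad\hat\rho_m(x):=(\psi(x),p_m\rho_m(x)p_m).
\]
Each $\hat\sigma_m$ is cpc order zero, because its two parts have orthogonal ranges. In $A_\infty$, the element $\hat\sigma(1)$ is the orthogonal sum of
\begin{equation}\label{eq:parts}
c\leq f+eb\qquad\text{and}\qquad(\sigma(p)-\eta)_+\leq s,
\end{equation}
and
\begin{equation}\label{eq:total}
\hat\sigma(1)\leq\sigma(q)+eb+\sigma(p)\leq s+eb.
\end{equation}

Let $x\in A$ be a self-adjoint contraction. Set $\varepsilon:=\|xe-\phi\psi(x)\|$ and $\tilde x:=g(\phi)(\psi(x))\in C$. Since $g(t)/t\leq1/\eta$, we have $\|xg(e)-\tilde x\|\leq\varepsilon/\eta$. By \eqref{eq:cut}, $\rho(x)q=\rho(xg(e))q$. This is within $\varepsilon/\eta$ of $\rho(\tilde x)q$, which commutes with $q$. Hence
\[ \|\rho(x)-\rho(\tilde x)q-p\rho(x)p\|\leq2\varepsilon/\eta. \]
Applying $\sigma$, we see that $fx$ is within $2\varepsilon/\eta$ of $\tilde xf_1+\sigma(p\rho(x)p)$. Moreover, $xeb$ is within $2\eta+\varepsilon/\eta$ of $\tilde x(e-2\eta)_+b$. Altogether,
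\begin{equation}\label{eq:error}
\|\hat\sigma\hat\rho(x)-x(f+eb)\|\leq3\eta+3\varepsilon/\eta.
\end{equation}

Now let $(F_j,\psi_j,\phi_j)_j$ be a tight colour with weight $u$. Fix a dense sequence of self-adjoint contractions in $A$. Choose $\eta_j\to0$ so slowly that $\|x\phi_j(1)-\phi_j\psi_j(x)\|/\eta_j\to0$ for each term $x$ of this sequence, and carry out the construction above for each $j$. For all large $m$, depending on $j$, the $m$th maps satisfy \eqref{eq:parts}, \eqref{eq:total} and, for the first $j$ terms $x$, \eqref{eq:error}, all up to $1/j$. Taking $m=N(j)$ gives the required colour for every sufficiently fast $N$.
\end{proof}

By merging repeatedly, we can complete a partial system of colours without increasing the total difference between envelopes and weights.

\begin{lemma}\label{lem:fill}
Let $J$ be an ideal of $A$, and let $u_0,\dots,u_n$ be tight weights. Suppose that we have colours with weights $f_0,\dots,f_n$ and envelopes $s_0,\dots,s_n$ such that
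\begin{equation}\label{eq:partial}
r:=1-\sum_if_i\geq0,\qquad rJ=0,\qquad r+\sum_is_i\leq\beta.
\end{equation}
\begin{enumerate}
\item If $\sum_iu_i$ is invertible modulo $J_\infty$, then $A$ has $(\one,\beta)$-approximations.
\item Suppose that the $u_i$ commute with each other, the $f_i$ commute with each other, $\|s_i\|\leq\alpha_i$, and $\sum_i\alpha_iu_i\geq1$ modulo $J_\infty$. Then $A$ has $(\alpha,\beta)$-approximations, witnessed by colours with commuting weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda:=1/(n+2)$. In case (i), choose $c\in(0,1]$ with $h:=(c-\sum_iu_i)_+\in J_\infty$, and set $b_i:=\lambda r$. In case (ii), set $h:=(1-\sum_i\alpha_iu_i)_+\in J_\infty$ and $b_i:=\lambda(\alpha_i-f_i)r$. In both cases $0\leq b_i\leq\lambda r\leq1-f_i$.

Apply Theorem \ref{thm:merge} for each $i$, using a single reindexing for which every $f_i'$ commutes with every $u_j$ and $r'h=0$. The new weights are $f_i'+u_ib_i'$, so the new remainder $\hat r=r'-\sum_iu_ib_i'$ lies between $0$ and $r'$. By \eqref{eq:merge}, the new colours again satisfy \eqref{eq:partial}.

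In case (i) we have $\hat r\leq(1-\lambda c)r'$. In case (ii), the new weights commute and $f_i'+u_ib_i'\leq\alpha_i$, so the new envelopes have norm at most $\alpha_i$. Furthermore,
\[ \sum_i(\alpha_i-f_i')u_i\geq1-h-\sum_if_i'=r'-h, \]
and so $\hat r\leq r'-\lambda(r')^2$.

In either case, iteration makes the norm of the remainder tend to zero. The diagonal argument and Lemma \ref{lem:basic} finish the proof.
\end{proof}

Starting from zero colours, with $J=0$ and $\beta=1$, we obtain the following. We give the zero algebra and the empty space dimension $-1$, so that $j=0$ is allowed.

\begin{corollary}\label{cor:invertible}
If $A$ has $j$ tight weights with invertible sum, then $\dr A\leq j-1$.
\end{corollary}

\section{Colours in general position}\label{sec:Ostrand}

Here is the analogue of Ostrand's theorem. The weights are made to commute by merging in many small steps. A step of size $\lambda$ makes progress of order $\lambda$, but creates commutators only of order $\lambda^2$.

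\begin{theorem}\label{thm:Ostrand}
Suppose that $\dr A\leq d\leq n$. Then there are commuting tight weights $u_0,\dots,u_n$ such that $\prod_{i\in S}(1-u_i)=0$ for every $S\subseteq\{0,\dots,n\}$ with $|S|=d+1$. Consequently $\sum_i\alpha_iu_i\geq1$ for every $d$-admissible $\alpha$.
\end{theorem}

\begin{proof}
Write $1$ as a sum of $d+1$ tight weights. For each $S$, label them $v_i^S$, $i\in S$, and put $v_i^S:=0$ for $i\notin S$. Fix a large integer $L$ and let $\lambda:=L^{-2}$.

Given tight weights $u_0,\dots,u_n$, an \emph{$S$-step} replaces $u_i$ by $u_i'+\lambda v_i^S(1-u_i')$. We take the reindexing fast enough that these are tight weights, by Theorem \ref{thm:merge}, and that every $u_i'$ commutes with every $v_j^S$. In terms of $z_i:=1-u_i$, the step is
\[ z_i\longmapsto z_i'(1-\lambda v_i^S). \]
It increases $\|[z_i,z_j]\|$ by at most $2\lambda^2$. It does not increase $\|\prod_{i\in T}z_i\|$ for any $T$, where products are taken in increasing order. For $T=S$, it multiplies this norm by at most
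\[ \Big\|\prod_{i\in S}(1-\lambda v_i^S)\Big\|\leq1-\lambda+2^{d+1}\lambda^2\leq1-\frac\lambda2. \]

Start with $u_i=0$, and perform $L^3$ $S$-steps for each $S$. The resulting tight weights satisfy
\[ \|[u_i,u_j]\|\leq\frac{2^{n+2}}L,\qquad\Big\|\prod_{i\in S}(1-u_i)\Big\|\leq\exp(-L/2). \]
Now let $L\to\infty$ and use the diagonal argument. For the last claim, note that at each point of the joint spectrum, at least $n+1-d$ of the $u_i$ equal $1$.
\end{proof}

Lemma \ref{lem:fill}(ii), with zero colours, $J=0$ and $\beta=1$, now gives the following.

\begin{corollary}\label{cor:Ostrand}
If $\alpha$ is $(\dr A)$-admissible, then there are commuting tight weights $f_i\leq\alpha_i$ with $\sum_{i=0}^nf_i=1$.
\end{corollary}

\section{Staggered quasicentral approximate units}\label{sec:Quasicentral}

We next turn approximations of an ideal into a partial system of colours of the whole algebra. Each colour is cut off by a different element of the approximate unit. This is why the cost is $\max_i\gamma_i$ and not $\sum_i\gamma_i$.

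\begin{lemma}\label{lem:stagger}
Let $J$ be an ideal of $A$, let $\gamma\in(0,1]^{n+1}$, and put $\bar\gamma:=\max_i\gamma_i$. Suppose that either
\begin{enumerate}
\item $J$ has $(\gamma,\beta)$-approximations, or
\item $\gamma$ is $(\dr J)$-admissible, $J\neq0$ and $\beta=1$.
\end{enumerate}
Then $A$ has colours with weights $f_0,\dots,f_n$ and envelopes $s_0,\dots,s_n$ such that
\[
\|s_i\|\leq\gamma_i,\qquad r:=1-\sum_if_i\geq0,\qquad rJ=0,\qquad r+\sum_is_i\leq\beta+\bar\gamma.
\]
In case \textup{(ii)}, the $f_i$ can be chosen to commute.
\end{lemma}

\begin{proof}
Take a quasicentral approximate unit $(a_m)$ of $J$ with $a_{m+1}a_m=a_m$ (\cite[Proposition II.4.3.2]{Bl}). Set $h_i:=(a_{m+i})_m\in J_\infty\cap A'$ for $0\leq i\leq n+1$, and $k:=h_{n+1}$. Let $S\subseteq J_\infty$ be the separable C*-algebra generated by the sets $h_iA$.

In case (i), choose $(\gamma,\beta)$-approximations $(\psi_{i,m},\phi_{i,m})$ of $J$ which improve so quickly that the induced maps $\Phi_i:=\phi_i\psi_i$ on $J_\infty$ satisfy
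\begin{equation}\label{eq:onS}
\sum_i\Phi_i(z)=z\qquad(z\in S).
\end{equation}
In case (ii), apply Corollary \ref{cor:Ostrand} to $J+\mathbb C1$, which has the same decomposition rank as $J$ (\cite[Proposition 3.11]{KW}). After a sufficiently fast reindexing, this gives maps with the same norm bounds such that $\Phi_i(z)=v_iz=zv_i$ on $S$, where the $v_i$ commute and add up to $1$. So \eqref{eq:onS} holds here too. In both cases Lemma \ref{lem:RN} gives
\begin{equation}\label{eq:dominated}
0\leq\Phi_i(z)\leq\gamma_iz\qquad(z\in S_+).
\end{equation}

In particular, $(1-h_{i+1})\Phi_i(h_i)=0$. By Lemma \ref{lem:facts}(ii) there is a projection $p_i$ with
\[ p_i\psi_i(h_i)=\psi_i(h_i),\qquad(1-h_{i+1})\phi_i(p_i)=0. \]
Let $\rho_i(x):=p_i\psi_i(h_i^{1/2}xh_i^{1/2})p_i$, and let $\sigma_i$ be the restriction of $\phi_i$ to the corner of $p_i$. Lifting $p_i$ to a sequence of projections represents these by sequences of cpc maps and cpc order zero maps, respectively. We have $\sigma_i\rho_i(x)=\Phi_i(h_ix)$, and $x\mapsto x-\Phi_i(h_ix)$ is cp by \eqref{eq:onS}. So by Lemma \ref{lem:RN} we have a colour, with
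\[ f_i=\Phi_i(h_i),\qquad s_i=\phi_i(p_i). \]
Clearly $\|s_i\|\leq\gamma_i$. In case (ii), the weights $f_i=v_ih_i$ commute. By \eqref{eq:onS}, $h_0\leq\sum_if_i\leq k$. Hence $0\leq r\leq1-h_0$, and so $rJ=0$.

It remains to estimate the envelopes. By \eqref{eq:dominated}, $\Phi_i(k-h_{i+1})\leq1-h_{i+1}$, so this element is orthogonal to $s_i$. Both elements commute with $\phi_i(1)$ and are dominated by it. Thus
\[ s_i+\Phi_i(k-h_{i+1})\leq\phi_i(1). \]
Summing, and using \eqref{eq:onS} and \eqref{eq:dominated}, we find that $w:=\sum_i(s_i-f_i)$ satisfies
\[
w\leq\beta-k+\sum_i\Phi_i(h_{i+1}-h_i)\leq\beta-k+\bar\gamma\sum_i(h_{i+1}-h_i)\leq\beta-k+\bar\gamma.
\]
Now $k$ acts as a unit on each $s_i$ and $f_i$, so $kw=w$. Compressing by the spectral projection of $k$ for $\{1\}$ in the bidual gives $w\leq\beta-1+\bar\gamma$. Since $r+\sum_is_i=1+w$, we are done.
\end{proof}

\section{Extracting tight colours}\label{sec:Excess}

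The lower bounds rest on the following observation. If the envelope of a colour exceeds its weight by at most $\delta$, then the summands on which the order zero map has norm greater than $\delta$ can be made tight.

\begin{lemma}\label{lem:extract}
Suppose that a colour has weight $f$ and envelope $s$, with $s-f\leq\delta$. For every $\varepsilon>0$ there is a tight weight $u$ such that
\[ f\leq u+\min\{\|s\|,\delta+\varepsilon\}. \]
\end{lemma}

\begin{proof}
Write the colour as $(G,\rho,\sigma)$ with $\rho$ of order zero, so that $t:=\rho(1)$ commutes with $\rho(A)$. Let $z_m\in G_m$ be the unit of the sum of those simple summands on which $\sigma_m$ has norm at least $\delta+\varepsilon$. Put $z:=(z_m)\in G$ and $u:=\sigma(z)$. Then
\[ f\leq u+\sigma(1-z)\leq u+\min\{\|s\|,\delta+\varepsilon\}. \]

Since $\|\sigma(1-t)\|\leq\delta$, equation \eqref{eq:norm} gives $\|z(1-t)\|\leq\delta/(\delta+\varepsilon)<1$. So $tz$ has an inverse $w$ in $zG$. The map $\psi(x):=w^{1/2}\rho(x)w^{1/2}=\rho(x)w$ is induced by ucp maps into $z_mG_m$. Multiplying $x\sigma(t)=\sigma(\rho(x))$ on the right by $\sigma(w)$ yields
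\[ \big(xu-\sigma\psi(x)\big)s=0. \]
The element in brackets lies in $\overline{A_\infty s}$, so it is zero. Taking adjoints shows that $u$ commutes with $A$. Hence $(zG,\psi,\sigma|_{zG})$ is a tight colour with weight $u$.
\end{proof}

On the other hand, a tight colour which meets the compact operators produces almost invariant finite rank projections. This is a local form of the fact from \cite{KW} that finite decomposition rank implies strong quasidiagonality.

\begin{lemma}\label{lem:vanish}
Suppose that $A$ contains $C(Y)\otimes\K$ as an ideal, with $Y$ compact metrizable, and put $p:=1\otimes e_{11}$, so that $pAp=C(Y)$. Let $\pi_y$ be the irreducible representation of $A$ extending evaluation at $y$, and assume that no $\pi_y$ is quasidiagonal. Then $Y$ is a union of closed sets $Z_1,Z_2,\dots$ such that, for every $j$ and every tight weight $u$, the image of $up$ in $C(Z_j)_\infty$ is zero.
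\end{lemma}

\begin{proof}
Let $(x_l)$ be dense in $A$. Let $U_j$ be the set of $y\in Y$ for which some finite rank projection $P$ satisfies
\[ \|(1-P)e_{11}\|<1/j,\qquad\|[P,\pi_y(x_l)]\|<1/j\quad(l\leq j). \]
This set is open, because $[1\otimes P,x_l]\in C(Y)\otimes\K$. Suppose that $y$ lies in every $U_j$. The corresponding projections asymptotically commute with $\K\subseteq\pi_y(A)$ and asymptotically dominate $e_{11}$, so they converge strongly to $1$. Then $\pi_y$ is quasidiagonal, which is excluded. Thus the closed sets $Z_j:=Y\setminus U_j$ cover $Y$.

Let $(G_m,\rho_m,\sigma_m)$ be a tight colour with weight $u$, and suppose that the conclusion fails for $Z_j$. Passing to a subsequence, there are $\varepsilon>0$ and $y_m\in Z_j$ such that $T_m:=\pi_{y_m}(\sigma_m(1))$ satisfies $\|T_me_{11}\|>2\varepsilon$. Let $Q_m$ be the spectral projection of $T_m$ for $[\varepsilon,1]$, so that $\|Q_me_{11}\|\geq\varepsilon$. Let $\kappa_m$ be the supporting $^*$-homomorphism of $\pi_{y_m}\sigma_m$, cut down by $Q_m$. Tightness gives
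\begin{equation}\label{eq:block}
\|\pi_{y_m}(x)Q_m-\kappa_m\rho_m(x)\|\leq\varepsilon^{-1}\|x\sigma_m(1)-\sigma_m\rho_m(x)\|\to0\qquad(x\in A).
\end{equation}
Considering self-adjoint $x$, we deduce that $\|[P_m,\pi_{y_m}(x)]\|\to0$ for any central projections $P_m$ of $\kappa_m(G_m)$.

In particular, $\|Q_me_{11}\|\,\|(1-Q_m)e_{11}\|=\|[Q_m,e_{11}]\|\to0$, so $(1-Q_m)e_{11}\to0$. By \eqref{eq:block} with $x=p$ and functional calculus, for large $m$ the algebras $\kappa_m(G_m)$ contain rank one projections converging to $e_{11}$. Let $P_m$ be their central supports in $\kappa_m(G_m)$. These have finite rank, since $G_m$ is finite dimensional. They show that $y_m\in U_j$ for large $m$, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{sec:Proof}

We begin with a consequence of Lemma \ref{lem:extract} that is used twice. Suppose that $A$ has $(\alpha,1+\delta)$-approximations, with weights $f_i$ and envelopes $s_i$ as in Lemma \ref{lem:basic}. The positive elements $s_i-f_i$ add up to at most $\delta$. So for every $\varepsilon>0$ there are tight weights $u_i$ with
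\begin{equation}\label{eq:lower}
f_i\leq u_i+\min\{\alpha_i,\delta+\varepsilon\}\qquad(0\leq i\leq n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i): Put $\delta:=\beta_n(A)-1$, and choose $\varepsilon>0$ with $(n+1)(\delta+\varepsilon)<1$. Summing \eqref{eq:lower} gives
\[ \sum_iu_i\geq1-(n+1)(\delta+\varepsilon)>0. \]
Hence $\dr A\leq n$ by Corollary \ref{cor:invertible}.

(ii): Admissibility is sufficient by Corollary \ref{cor:Ostrand}. Conversely, $(\alpha,1)$-approximations give tight weights $f_i\leq\alpha_i$ with sum $1$. Let $T$ be a set of indices, possibly empty, with $\sum_{i\in T}\alpha_i<1$. Then $\sum_{i\notin T}f_i$ is invertible, so $\dr A\leq n-|T|$ by Corollary \ref{cor:invertible}. This says exactly that $\alpha$ is $(\dr A)$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For (i) and (ii) we may assume that $E$ is unital. Indeed, adjoining a unit to $B$ does not change its decomposition rank. Moreover, $(\alpha,\beta)$-approximations pass from the unitization of $E$ to $E$: compress the order zero maps by a quasicentral approximate unit of $E$, and perturb them to order zero maps into $E$. We apply the preceding sections with $A:=E$ and $J:=I$.

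(i): By Lemmas \ref{lem:basic} and \ref{lem:lift}, $E$ has $n+1$ tight weights whose sum is $1$ modulo $I_\infty$. Lemma \ref{lem:stagger}(i) provides colours satisfying \eqref{eq:partial} with the constant $\beta+\max_i\gamma_i$. Now apply Lemma \ref{lem:fill}(i).

(ii): Admissibility of $\gamma:=\alpha\wedge\delta$ forces $\delta>0$. By Theorem \ref{thm:Ostrand} and Lemma \ref{lem:lift}, $E$ has commuting tight weights $u_i$ with $\sum_i\alpha_iu_i\geq1$ modulo $I_\infty$. Lemma \ref{lem:stagger}(ii) provides colours with commuting weights and $\|s_i\|\leq\alpha_i$, satisfying \eqref{eq:partial} with the constant $1+\delta$. Now apply Lemma \ref{lem:fill}(ii). For the bound on $\beta_n(E)$, take $\alpha=\one$ and $\delta=1/(n+1-\dr I)$.

(iii): Suppose that $E$ has $(\alpha,1+\delta)$-approximations, with weights $f_i$. By Lemma \ref{lem:facts}(iii) with $p=1$, their images in $C(X)_\infty$ are tight weights. So $C(X)$ has $(\alpha,1)$-approximations, and $\alpha$ is $(\dr B)$-admissible by Theorem \ref{thm:C}(ii).

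Next let $T$ be a set of indices, possibly empty, with $\sum_{i\in T}\min\{\alpha_i,\delta\}<1$. For small $\varepsilon$, inequality \eqref{eq:lower} gives
\[
\sum_{i\notin T}f_i+\sum_{i\in T}u_i\geq1-\sum_{i\in T}\min\{\alpha_i,\delta+\varepsilon\}>0.
\]
Take $p$ and $Z_j$ as in Lemma \ref{lem:vanish}. Multiply by $p$ and pass to $C(Z_j)_\infty$. The $u_i$ become zero, while the $f_i$ become tight weights by Lemma \ref{lem:facts}(iii). Corollary \ref{cor:invertible} therefore gives
\[ \dim Z_j=\dr C(Z_j)\leq n-|T|. \]
A separable metrizable space which is a countable union of closed sets of dimension at most $l$ has dimension at most $l$ (\cite[Theorem III.2]{HW}). Hence $\dr I=\dim Y\leq n-|T|$, where the equality is \cite[Corollary 3.10]{KW}. Thus $\alpha\wedge\delta$ is $(\dr I)$-admissible.
\end{proof}

It remains to specialize to extensions of $C(X)$ by $\K$.

\begin{restated}
Let $X$ be a nonempty compact metrizable space and let $E$ be a unital extension of $C(X)$ by $\K$. Then $E$ has $(\alpha,1+\delta)$-approximations if and only if $\alpha$ is $(\dim X)$-admissible and either the extension is quasidiagonal or $\sum_i\min\{\alpha_i,\delta\}\geq1$.
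\end{restated}

\begin{proof}
We have $\dr\K=0$ and $\dr C(X)=\dim X$, and $\alpha\wedge\delta$ is $0$-admissible exactly when $\sum_i\min\{\alpha_i,\delta\}\geq1$. If the extension is not quasidiagonal, the statement is therefore Theorem \ref{thm:B}(ii) and (iii), with $Y$ a point.

If the extension is quasidiagonal, then $\dr E=\dim X$ by \cite[Proposition 6.2]{KW}. So Theorem \ref{thm:C}(ii) gives $(\alpha,1)$-approximations for every $(\dim X)$-admissible $\alpha$. Conversely, $(\alpha,1+\delta)$-approximations of $E$ give $(\alpha,1)$-approximations of $C(X)$ by Lemma \ref{lem:facts}(iii), so $\alpha$ must be $(\dim X)$-admissible.

Taking $\alpha=\one$ gives the formula for $\beta_n(E)$.
\end{proof}

\end{document}
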